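# A short proof of rapid mixing for the Dikin walk, without conductance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Narayanan proved that the Gaussian Dikin walk mixes rapidly on a convex body described by logarithmic, hyperbolic and general self-concordant barriers. We give a short proof of the full theorem. It uses no localization, Hilbert metric, conductance or tail bounds for Gaussian polynomials. The Brascamp–Lieb inequality gives a Poincaré inequality for the barrier, and a trimmed mean transfers it to the walk. The proof also improves the dependence on the parameter of the general barrier from quadratic to linear.

## 1. The theorem

A *$\theta$-barrier* on an open convex set is a convex $C^3$ function $F$ that tends to infinity at the boundary and satisfies
$$|D^3F[u,u,u]|\le 2\,(D^2F[u,u])^{3/2},\qquad (DF[u])^2\le\theta\, D^2F[u,u]. \tag{1}$$

As in [N], let $K=K_\ell\cap K_h\cap K_s\subset\mathbb R^n$ be a bounded open convex set containing $0$. Its three parts are as follows, and any of them may be absent.

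- $K_\ell$ has the logarithmic barrier $F_\ell(x)=-\sum_{i=1}^m\log(1-a_i^Tx)$.
- $K_h$ has a hyperbolic $\nu_h$-barrier $F_h=-\log p$. That is, $K_h$ is an affine slice of the hyperbolicity cone of a polynomial $p$. Spectrahedra and intersections of ellipsoids are examples.
- $K_s$ has an arbitrary $\nu_s$-barrier $F_s$.

Put
$$F=F_\ell+nF_h+n^2F_s,\qquad \theta=m+n\nu_h+n^2\nu_s,\qquad \nu=m+n\nu_h+(n\nu_s)^2 .$$
Then $F$ is a $\theta$-barrier on $K$, and $\nu$ is Narayanan's *complexity parameter*. A nonconstant barrier has parameter at least $1$, so $1\le\theta\le\nu$.

Write $H=\nabla^2F$ and $\|u\|_x^2=u^TH(x)u$. Let $\mu$ be the uniform probability measure on $K$, and let $\|\cdot\|_2$ be the norm of $L^2(\mu)$.

Fix a radius $r>0$ and put $\sigma^2=r^2/(2n)$. Let $G_x$ denote both the Gaussian law $N(x,\sigma^2H(x)^{-1})$ and its density. From $x$, the *Dikin walk* stays put with probability $1/2$. Otherwise it proposes $z\sim G_x$. It rejects $z$ if $z\notin K$, and otherwise accepts it with probability $\min\{1,G_z(x)/G_x(z)\}$. Its moves therefore have density $\frac12k(x,z)$, where
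$$k(x,z)=\min\{G_x(z),G_z(x)\}\qquad(x,z\in K).$$

**Theorem.** *There is a universal $r_0\in(0,\frac13]$ such that the following holds for every $0<r\le r_0$.*

*(a) The walk has spectral gap at least $\gamma=r^2/(6000\,n\theta)$. If the initial law has density $\rho_0\le B$ with respect to $\mu$, then the density $\rho_t$ after $t$ steps satisfies*
$$2\,d_{TV}(\rho_t\mu,\mu)\le\|\rho_t-1\|_2\le\sqrt B\,e^{-\gamma t}.$$

*(b) Suppose the walk starts at $0$, and that $0$ divides every chord through it in ratio at most $s$. Then the time of the first move is geometric with mean less than $3$. The position just after that move has density at most $2(7s\theta/r)^n$ with respect to $\mu$.*

Take $r$ to be a sufficiently small universal constant, as in [N]. Then both distances fall below $\varepsilon$ within
$$O\Big(n\theta\log\frac1\varepsilon\Big)\ \text{ steps from a warm start } (B=O(1)),$$
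$$O\Big(n\theta\Big(n\log(\theta s)+\log\frac1\varepsilon\Big)\Big)\ \text{ steps after the first move from } 0.$$
Logarithms inside $O(\cdot)$ are read as at least $1$. The main theorem of [N], its Theorem 1, is this statement with the larger number $\nu$ in place of $\theta$.

## 2. Earlier proofs, and what is new

Kannan and Narayanan [KN] introduced the walk and proved an $O(mn)$ warm-start bound for polytopes. Narayanan's proof of the general case [N] has three parts:

- Lovász's isoperimetric inequality for the Hilbert metric [L], which rests on localization;
- a conductance argument and the Lovász–Simonovits theorem [LS];
- a one-step overlap estimate, proved through more than ten auxiliary lemmas.

The simplest earlier proof I know is that of Sachdeva and Vishnoi [SV], which covers only polytopes. It quotes the first two parts and shortens the third. To do so it uses the convexity of the volumetric barrier, a bound on its gradient, Isserlis' formula, and hypercontractive tail bounds.

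For general bodies, Kook and Vempala [KV1] recover Narayanan's result from a framework that extends [LLV]. One verifies strong, lower-trace and average self-concordance, and then applies a conductance argument. Chen and Kook [CK] give two further criteria, also based on conductance, and use them to obtain $\widetilde O(n^2)$ bounds for weighted walks on polytopes. For uniform sampling, these frameworks bound the mixing time of the walk through a symmetry parameter. For a general $\nu_s$-barrier, the available bound on that parameter is $O(\nu_s^2)$.

The proof below replaces all three parts.

1. **Isoperimetry is replaced by one substitution in the Brascamp–Lieb inequality** (Lemma 1). This is the real-variable form of the Donnelly–Fefferman estimate [DF], proved by the twisting argument of Berndtsson and Charpentier [BC]. I claim only its application here. For the logarithmic barrier, such a Poincaré inequality is obtained in [GSTY] through the Hilbert metric and Cheeger's inequality.
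2. **One matrix controls the Metropolis filter for all three barriers** (Lemma 3). The determinant and the quadratic form are estimated together, with no facts about the volumetric barrier.
3. **Conductance is replaced by a trimmed mean** (Lemma 4). Smoothing a function before applying a Poincaré inequality is a familiar idea, and [KV2] bounds the spectral gap of Hit-and-Run by Poincaré constants. The point here is that trimming makes rejected proposals harmless.

To my knowledge, the arguments in items 2 and 3 and the improvement from $\nu$ to $\theta$ are new. Lemma 2 is the short Pinsker argument of [SV], which we repeat for completeness.

## 3. Standard facts

No lemma of [N], or of any other paper on sampling, is assumed. Besides Pinsker's inequality $d_{TV}\le\sqrt{\mathrm{KL}/2}$, we use the following.

**Barriers** [Ne, §§4.1–4.2]. For a $\theta$-barrier on a bounded set $K$, the Hessian is positive definite, and for $x\in K$:

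- **(B1)** If $d=\|y-x\|_x<1$, then $y\in K$ and $(1-d)^2H(x)\preceq H(y)\preceq(1-d)^{-2}H(x)$.
- **(B2)** If $y\in K$ and $DF(x)[y-x]\ge0$, then $\|y-x\|_x\le\theta+2\sqrt\theta\le3\theta$.

**Hyperbolic polynomials** [Gå]. For $x\in K_h$ and any $u$, the polynomial $t\mapsto p(x+tu)$ has only real roots. So it equals $p(x)\prod_i(1+t\lambda_i)$ with real $\lambda_i$. Differentiating its logarithm gives Güler's inequality [Gü]: for $j=3,4$,
$$|D^jF_h[u,\dots,u]|=(j-1)!\,\Big|\sum_i\lambda_i^j\Big|\le(j-1)!\,(D^2F_h[u,u])^{j/2}. \tag{2}$$

**The Brascamp–Lieb inequality** ([BL]; see [BoL] for convex domains). Let $\psi$ be $C^2$ on an open convex set, with $\nabla^2\psi\succ0$ and $\int e^{-\psi}<\infty$. If $u\in L^2(e^{-\psi})$ is locally Lipschitz and $\int ue^{-\psi}=0$, then
$$\int u^2e^{-\psi}\le\int\nabla u^T(\nabla^2\psi)^{-1}\nabla u\;e^{-\psi}. \tag{3}$$
As usual, the locally Lipschitz case follows from the smooth one by mollifying on relatively compact convex subdomains. The case $\psi=|x|^2/2$ is the Gaussian Poincaré inequality.

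Throughout, $r\le1/3$, and $C$ denotes a universal constant that may change from line to line.

## 4. A Poincaré inequality for the barrier

Write $|\nabla g|_*=(\nabla g^TH^{-1}\nabla g)^{1/2}$. The second inequality in (1) says that $|\nabla F|_*\le\sqrt\theta$.

**Lemma 1.** *Every bounded, locally Lipschitz $g$ on $K$ satisfies*
$$\sqrt{\operatorname{Var}_\mu g}\le2\sqrt\theta\,\big\||\nabla g|_*\big\|_2 .$$

*Proof.* Let $\psi=F/\theta$, which is bounded below. Subtract a constant from $g$ so that $\int_K ge^{-\psi/2}=0$. Applying (3) to $u=ge^{\psi/2}$, the weights cancel and we get
$$\|g\|_2\le\sqrt\theta\,\Big\|\,\Big|\nabla g+\frac{g}{2\theta}\nabla F\Big|_*\Big\|_2\le\sqrt\theta\,\big\||\nabla g|_*\big\|_2+\frac12\|g\|_2 .$$
Rearrange, and use $\operatorname{Var}_\mu g\le\|g\|_2^2$. ∎

## 5. One step of the walk

**Lemma 2.** *For $x,y\in K$, we have $d_{TV}(G_x,G_y)\le\frac{\sqrt n}{r}\|y-x\|_x$.*

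*Proof.* Let $d=\|y-x\|_x$. The claim is trivial unless $d\le1/2$. By (B1), the eigenvalues $\lambda_i$ of $H(x)H(y)^{-1}$ lie in $[(1-d)^2,(1-d)^{-2}]$. Hence
$$\lambda_i-1-\log\lambda_i\le\lambda_i+\lambda_i^{-1}-2\le\Big(\frac1{1-d}-(1-d)\Big)^2\le9d^2 .$$
The formula for the relative entropy of two Gaussians gives
$$\mathrm{KL}(G_y\,\|\,G_x)=\frac{nd^2}{r^2}+\frac12\sum_i(\lambda_i-1-\log\lambda_i)\le\frac{2nd^2}{r^2}.$$
Apply Pinsker's inequality. ∎

**Lemma 3.** *For every $x\in K$, we have $\int_Kk(x,z)\,dz\ge1-C\sqrt r$.*

*Proof.* By affine invariance, assume $x=0$ and $H(0)=I$. Write the linear constraints again as $a_i^Tz<1$, and let $A$ have rows $a_i^T$. Since $A^TA=\nabla^2F_\ell(0)\preceq I$, we have
$$AA^T\preceq I,\qquad |a_i|\le1,\qquad \sum_i|a_i|^4\le\sum_i|a_i|^2\le n.$$
Define symmetric matrices, depending on $z$, by
$$L=D^3(F_\ell+nF_h)(0)[z,\cdot,\cdot],\qquad R=H(z)-I-L,$$
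$$M=\sum_i(a_i^Tz)^2a_ia_i^T+\frac{|z|+|z|^2}{n}\,I .$$

*Step 1: $M$ controls both $L$ and $R$.* We claim that
$$L^2\preceq CM\ \text{ for all } z,\qquad -CM\preceq R\preceq CM\ \text{ for } |z|\le\tfrac12. \tag{4}$$
Since $(X+Y)^2\preceq2X^2+2Y^2$ for symmetric matrices, we may check the contribution of each barrier separately.

With $T=\operatorname{diag}(Az)$, we have $\nabla^2F_\ell(z)=A^T(I-T)^{-2}A$ and $A^TT^2A\preceq M$. The linear term is $2A^TTA$, and its square is $4A^TT(AA^T)TA\preceq4M$. For $|z|\le\frac12$ the remainder lies between $0$ and $8M$, because $0\le(1-t)^{-2}-1-2t\le8t^2$ for $|t|\le\frac12$.

For $|w|\le\frac12$, (B1) gives $H(w)\preceq4I$. Hence $\nabla^2F_h(w)\preceq4I/n$ and $\nabla^2F_s(w)\preceq4I/n^2$. By (1), (2) and polarization, the norms of the higher derivatives, as multilinear forms, satisfy
$$\|D^3(nF_h)(w)\|\le\frac C{\sqrt n},\qquad\|D^4(nF_h)(w)\|\le\frac Cn,\qquad\|D^3(n^2F_s)(w)\|\le\frac Cn .$$
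By Taylor's theorem, $nF_h$ contributes at most $C|z|/\sqrt n$ to $L$ and at most $C|z|^2/n$ to $R$, in operator norm. The barrier $n^2F_s$ contributes nothing to $L$ and at most $C|z|/n$ to $R$. This proves (4).

*Step 2: the Metropolis ratio.* Write the proposal as $z=\sigma\xi$ with $\xi\sim N(0,I)$, and set
$$\Lambda=\operatorname{tr}L-\xi^TL\xi,\qquad W=\operatorname{tr}M+\xi^TM\xi .$$
Suppose $|z|\le\frac12$. Then $z\in K$, $H(z)\succeq I/4$ and $M\preceq I$. The product of the positive semidefinite matrices $CM-R$ and $CM+R$ has nonnegative trace, so
$$\operatorname{tr}R^2\le C^2\operatorname{tr}M^2\le C^2\operatorname{tr}M.$$
Together with (4), this gives $\operatorname{tr}\,(L+R)^2\le C\operatorname{tr}M$.

For $\lambda\ge\frac14$ we have $\log\lambda\ge1-1/\lambda\ge(\lambda-1)-4(\lambda-1)^2$. Apply this to the eigenvalues of $H(z)=I+L+R$, and use (4) again:
$$\begin{aligned}
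2\log\frac{G_z(0)}{G_0(z)}&=\log\det H(z)-\xi^T(L+R)\xi\\
&\ge\Lambda+\operatorname{tr}R-\xi^TR\xi-4\operatorname{tr}\,(L+R)^2\ \ge\ \Lambda-CW .
\end{aligned}$$
Since $1-e^{-t}\le t$, the rejection probability is at most
$$\mathbb P(|z|>\tfrac12)+\mathbb E|\Lambda|+C\,\mathbb EW. \tag{5}$$

*Step 3: expectations.* The first term of (5) is at most $4\,\mathbb E|z|^2=2r^2$.

Let $\zeta=|\xi|/\sqrt n$. Then $|z|\le r\zeta$, and $\mathbb E\zeta^j\le3$ for $1\le j\le4$. Therefore
$$\mathbb EW\le4\sigma^2\sum_i|a_i|^4+r\,\mathbb E\big[(\zeta+\zeta^2)(1+\zeta^2)\big]\le2r^2+12r .$$

Finally, $\Lambda$ is an odd polynomial in $\xi$, so it has mean zero. Write $L_{ij}=\sum_lS_{ijl}\xi_l$, where $S$ is a constant symmetric tensor, and put $Y=L\xi$. The gradient of $\xi^TL\xi$ in $\xi$ is $3Y$. The gradient of $\operatorname{tr}L$ is $(\sum_iS_{iil})_l=\mathbb EY$. By the Gaussian Poincaré inequality and (4),
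$$\mathbb E\Lambda^2\le\mathbb E|3Y-\mathbb EY|^2\le9\,\mathbb E|Y|^2=9\,\mathbb E\,\xi^TL^2\xi\le C\,\mathbb EW\le Cr .$$
Thus (5) is at most $C\sqrt r$. ∎

Fix $r_0\le\frac13$ so that the rejection probability is at most $1/10$ whenever $r\le r_0$. From now on, assume $r\le r_0$.

## 6. From the Poincaré inequality to the walk

For a bounded measurable $f$ on $K$, define $\omega\ge0$ by
$$\omega(x)^2=\int_K(f(z)-f(x))^2\,k(x,z)\,dz .$$
We want to apply Lemma 1 to a local average of $f$. The mean of $f$ under $G_x$ is unsuitable, because $\omega(x)$ says nothing about rejected proposals. But these have mass at most $1/10$, so $\omega(x)$ does control the middle quantiles of $f$.

**Lemma 4.** $\ \sqrt{\operatorname{Var}_\mu f}\le37\,\dfrac{\sqrt{n\theta}}{r}\,\|\omega\|_2$.

*Proof.* Extend $f$ by zero outside $K$. Define its quantiles and its trimmed mean under $G_x$ by
$$q_x(t)=\inf\{a:G_x(f\le a)\ge t\},\qquad g(x)=3\int_{1/3}^{2/3}q_x(t)\,dt .$$
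The law $G_x$ is the sum of $k(x,z)\,dz$ and a measure of mass at most $1/10$. Chebyshev's inequality, applied to the first part, gives
$$G_x\big(|f-f(x)|>3\omega(x)\big)\le\tfrac19+\tfrac1{10}<\tfrac14 .$$
Therefore
$$|q_x(t)-f(x)|\le3\omega(x)\qquad\text{for }\tfrac14\le t\le\tfrac34. \tag{6}$$
In particular, $|g-f|\le3\omega$.

Suppose $\delta=d_{TV}(G_x,G_y)\le\frac1{12}$. The distribution functions of $f$ under $G_x$ and $G_y$ differ by at most $\delta$. So $q_x(t-\delta)\le q_y(t)\le q_x(t+\delta)$ for $t\in[\frac13,\frac23]$. Integrating the upper bound and using (6),
$$g(y)-g(x)\le3\int_0^\delta\Big(q_x\big(\tfrac23+t\big)-q_x\big(\tfrac13+t\big)\Big)\,dt\le18\,\delta\,\omega(x).$$
In the same way, the lower bound gives $g(y)-g(x)\ge-18\,\delta\,\omega(x)$.

Since $\omega$ is bounded, Lemma 2 now shows that $g$ is locally Lipschitz, with $|\nabla g|_*\le18\sqrt n\,\omega/r$ almost everywhere. By Lemma 1,
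$$\sqrt{\operatorname{Var}_\mu f}\le\|f-g\|_2+\sqrt{\operatorname{Var}_\mu g}\le\Big(3+36\frac{\sqrt{n\theta}}r\Big)\|\omega\|_2 .$$
Finally, $3\le\sqrt{n\theta}/r$. ∎

## 7. Proof of the theorem

**(a)** Let $P$ be the transition operator on $L^2(\mu)$. It is self-adjoint because $k$ is symmetric, and positive semidefinite because the walk is lazy. Since $4\cdot37^2<6000$, Lemma 4 gives
$$\langle f,(I-P)f\rangle=\tfrac14\|\omega\|_2^2\ge\gamma\operatorname{Var}_\mu f$$
for bounded $f$. By density, the same bound holds on all of $L^2(\mu)$. So $P$ has norm at most $1-\gamma$ on functions of mean zero.

Now $\rho_t-1=P^t(\rho_0-1)$ and $\|\rho_0-1\|_2^2\le B$, which gives the $L^2$ bound. The total variation bound follows by Cauchy–Schwarz.

**(b)** By Lemma 3, each step from $0$ is a move with the same probability, which is at least $9/20$. So the time of the first move is geometric with mean at most $20/9$.

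Choose coordinates with $H(0)=I$. The position after the first move has Lebesgue density
$$\frac{k(0,z)}{\int_K k(0,w)\,dw}\le2G_0(z)\le2\Big(\frac n{\pi r^2}\Big)^{n/2}.$$
If $y\in K$, the chord condition puts both $y/s$ and $-y/s$ in $K$. Fact (B2) at $x=0$ applies to one of them, so $|y|\le3s\theta$. The unit ball has volume at most $(2\pi e/n)^{n/2}$. Hence the density with respect to $\mu$ is at most
$$2\Big(\frac n{\pi r^2}\Big)^{n/2}\Big(\frac{2\pi e}n\Big)^{n/2}(3s\theta)^n\le2\Big(\frac{7s\theta}r\Big)^n .$$
By the strong Markov property, part (a) applies from that time on with this value of $B$. This gives the step counts in Section 1. ∎

**Remark (the gap is of the right order).** Take the cube $(-1,1)^n$ and list the constraint $x_1<1$ a total of $j\ge2n$ times. Then $\theta=m\le2j$, and $H$ is diagonal with $H_{11}\ge j/4$. The function $f=x_1$ has variance $1/3$ and satisfies $\langle f,(I-P)f\rangle\le\sigma^2/j$. So the spectral gap is at most $3r^2/(n\theta)$.
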